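# The Kačanov iteration beyond energy descent: sharp step sizes and the critical contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heid and Wihler proved that the Kačanov iteration converges without monotonicity of the coefficient if it is sufficiently damped. We determine the exact range of step sizes for which the energy always decreases, and then go beyond that range. Suppose the coefficient is increasing, grows at most like $t^{a}$ with $a\le 1/2$, and has contrast $R$. We show that the *undamped* iteration converges globally and linearly for $R\le 4^{1/a}/a$, although energy descent fails once $R>2$. As $a\to0$, the critical contrast for convergence on all Galerkin subspaces is $(8/a+O(1))\,4^{1/a}$. We also show that damping can destroy this convergence, and that plain iteratively reweighted least squares has cycles for every $p\in(2,3)$.

## 1. Setting and previous results

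A *problem* consists of:

- a bounded Lipschitz domain $\Omega\subset\mathbb R^d$;
- a closed subspace $X\subset H^1(\Omega)$ on which $\|\nabla\cdot\|$ is equivalent to the $H^1$ norm, where $\|\cdot\|$ is the $L^2$ norm;
- data $g\in H^1(\Omega)$ and $f\in X^*$.

We seek $u^*\in g+X$ with
$$\int_\Omega w(|\nabla u^*|)\nabla u^*\cdot\nabla v=\langle f,v\rangle\qquad(v\in X).$$
This includes the mixed boundary value problem of [1], with $w(t)=\mu(t^2)$, and all its conforming discretizations. As in [1], we assume that for some $0<m\le M$,
$$m\le w\le M,\qquad m(t-s)\le tw(t)-sw(s)\le M(t-s)\quad(0\le s\le t).\tag{1}$$
The Kačanov iteration with step sizes $\delta_n>0$ starts from $u_0\in g+X$ and defines $u_{n+1}\in g+X$ by
$$\int_\Omega w(|\nabla u_n|)\,\nabla\Big(u_n+\frac{u_{n+1}-u_n}{\delta_n}\Big)\cdot\nabla v=\langle f,v\rangle\qquad(v\in X).\tag{2}$$
The classical, undamped scheme is $\delta_n\equiv1$.

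The best previous results known to me are the following.

- **Nonincreasing $w$.** The undamped scheme converges [4, 5]. Linear rates are proved in [6, 7].
- **General $w$.** Heid and Wihler [1, Theorem 4.4] prove convergence if $0<\inf\delta_n$ and $\sup\delta_n<2\inf w/(3M)$. Heid [2] replaces $3$ by $\sqrt3$ for the relaxed $p(x)$-Laplacian. The abstract result [1, Corollary 2.7], used with the optimal Lipschitz constant $M$, gives $2\inf w/M$. These proofs use energy descent, and they reach $\delta=1$ only if $M<2\inf w$.
- **Increasing $w$.** For the $p$-Laplacian the undamped scheme can fail when $p\ge3$ [6, Remark 21]. A different iteration, applied to the dual problem, converges [8, 9, 10]. For the undamped primal scheme, [1] reports a result for fluids under very restrictive conditions [11]. Convergence for $\mu(s)=2-e^{-s}$ was observed numerically in [3, §5.3.3].
- **$\ell^p$ regression.** Here the scheme is called iteratively reweighted least squares (IRLS). It is commonly said to converge for $2<p<3$; see [12, §6]. The results behind this statement that I know of are local [13].

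## 2. Results

We say that the iteration *converges linearly* if $\|\nabla(u_n-u^*)\|$ decays geometrically for every problem and every $u_0$. We say that it *has a cycle* if, on every $\Omega$, it has a nonconstant periodic orbit for some finite-dimensional $X\subset H_0^1(\Omega)$, with $g=0$ and some $f\in L^2(\Omega)$.

Put
$$\Phi(t)=\int_0^t w(\tau)\tau\,d\tau,\qquad J(u)=\int_\Omega\Phi(|\nabla u|)-\langle f,u-g\rangle,$$
$$I(s,t)=\int_s^t\big(w(\tau)-w(s)\big)\tau\,d\tau,\qquad \Lambda=1+\sup_{s\ne t}\frac{2\max\{I(s,t),0\}}{w(s)(t-s)^2}.$$

The first theorem contains both the classical theorem and [1, Theorem 4.4]. It also marks the limit of the energy method.

**Theorem 1.** Assume (1).

(a) If $\delta_n\le2/\Lambda$, then
$$J(u_{n+1})-J(u^*)\le\Big(1-\frac mM\,\delta_n(2-\Lambda\delta_n)\Big)\big(J(u_n)-J(u^*)\big).$$
In particular, the iteration converges linearly if $0<\inf\delta_n$ and $\sup\delta_n<2/\Lambda$.

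(b) We have $\Lambda\le M/\inf w$. If $t^{-a}w(t)$ is nonincreasing for some $a\ge0$, and $w(t)\le\rho\,w(s)$ for all $s\le t$, then $\Lambda\le(1+a)\rho$, whatever the value of $M/m$.

(c) For every $\delta>2/\Lambda$, a step of size $\delta$ increases $J$ for some problem and initial guess. For every $\delta>2m/M$, there is a $w$ satisfying (1) for which the iteration with constant step $\delta$ can fail to converge. Both examples have $X=H_0^1(\Omega)$.

If $w$ is nondecreasing, then taking $s=0$ and $t\to\infty$ shows that $\Lambda$ is at least the *contrast* $\sup w/w(0)$. So the undamped scheme is not a descent method once the contrast exceeds $2$. Our main theorem shows that it nevertheless converges far beyond this point.

Let $\mathcal W(a,R)$ be the class of continuous, positive, nondecreasing $w$ such that $t^{-a}w(t)$ is nonincreasing and $\sup w\le R\,w(0)$. Such $w$ satisfy (1) with $m=w(0)$ and $M=(1+a)Rm$. The model case is the relaxed $p$-Laplacian:
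$$w(t)=\big(\min\{\max\{t,\varepsilon_-\},\varepsilon_+\}\big)^{a},\qquad a=p-2,\quad R=(\varepsilon_+/\varepsilon_-)^a.\tag{3}$$

**Theorem 2.** Let $\delta_n\equiv1$ and $R_a=\dfrac{2+a}{a}\,4^{1+1/a}$.

(a) If $0<a\le\frac12$ and $R\le4^{1/a}/a$, the iteration converges linearly for every $w\in\mathcal W(a,R)$. More precisely,
$$\|\nabla(u_{n+1}-u^*)\|^2\le C(a,R)\Big(1+\frac a{63R}\Big)^{-n}\|\nabla(u_1-u_0)\|^2 .$$

There are also absolute constants $C,a_0>0$ such that the following hold for $0<a\le a_0$.

(b) If $R\le(1-Ca)R_a$, the iteration converges linearly for every $w\in\mathcal W(a,R)$.

(c) If $R\ge(1+Ca)R_a$, the iteration has a cycle for the coefficient (3).

For example, (a) covers (3) with $p=2.25$ for all $\varepsilon_+/\varepsilon_-\le2^{40}$, whereas energy descent requires $\varepsilon_+/\varepsilon_-\le16$. It also proves the convergence observed in [3]. Indeed, $w(t)=2-e^{-t^2}$ lies in $\mathcal W(\frac12,2)$, because $tw'/w=2s/(2e^s-1)\le\frac12$ with $s=t^2$.

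**Theorem 3.** There is an absolute constant $C$ with the following property. Let $w$ satisfy (1), and let $w(t)=R\,w(0)$ for all large $t$. Then the iteration with constant step $\delta$ has a cycle whenever $C/R\le\delta\le\frac12$. For any fixed $\delta\in(0,1)$, it has a cycle once $R$ is large enough.

Thus for (3) with $a\le\frac12$ and $2C\le R\le4^{1/a}/a$, the iteration converges for $\delta<2/((1+a)R)$, has cycles for $C/R\le\delta\le\frac12$, and converges again for $\delta=1$.

**Theorem 4.** For every $p\in(2,3)$ there is a problem $\min_x\|Ax-b\|_p$, with at most $16$ rows and $3$ unknowns, for which the IRLS iteration
$$x_{n+1}=\arg\min_x\sum_i|(Ax_n-b)_i|^{p-2}(Ax-b)_i^2$$
has a nonconstant $4$-periodic orbit. Along this orbit all weights are positive and each minimizer is unique. The undamped iteration for (3) also has a cycle once $\varepsilon_+/\varepsilon_-$ is large enough.

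The convergence statements hold for all $X$. The cycles in Theorems 2–4 live in specially constructed subspaces. I do not claim that they occur for $X=H_0^1(\Omega)$ or for a standard finite element space.

The proofs use storage functions and multipliers, an idea from control theory (see [14] for its use in optimization). Constructing cycles through cyclic symmetry and convex feasibility is in the spirit of [15].

## 3. Proof of Theorem 1

We use the identities
$$I(s,t)=\Phi(t)-\Phi(s)-\tfrac12w(s)(t^2-s^2),$$
$$D(s,t):=\Phi(t)-\Phi(s)-w(s)s(t-s)=I(s,t)+\tfrac12w(s)(t-s)^2 .$$
By (1), $D(s,t)\le\frac M2(t-s)^2$, and $\Phi(t)-\frac m2t^2$ is convex and nondecreasing. Hence $J$ is $m$-strongly convex, $u^*$ is its unique minimizer, and
$$\frac m2\|\nabla(u-u^*)\|^2\le J(u)-J(u^*)\le\frac1{2m}\|J'(u)\|_{X^*}^2.\tag{4}$$
Throughout, $t_n=|\nabla u_n|$.

**(a)** Let $e=\nabla(u_{n+1}-u_n)$. Testing (2) with $u_{n+1}-u_n$ gives
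$$J(u_n)-J(u_{n+1})=\int_\Omega\Big[\Big(\frac1{\delta_n}-\frac12\Big)w(t_n)|e|^2-I(t_n,t_{n+1})\Big].\tag{5}$$
Since $|t_{n+1}-t_n|\le|e|$, the right side is at least $(1/\delta_n-\Lambda/2)\int w(t_n)|e|^2$. By (2), $\|J'(u_n)\|_{X^*}^2\le M\delta_n^{-2}\int w(t_n)|e|^2$. Now apply (4).

**(b)** The first bound follows from $2I(s,t)\le(M-w(s))(t-s)^2$.

For the second, if $t>s$ then $(\tau w)'\le(1+a)\rho\,w(s)$ a.e. on $(s,t)$. So $2D(s,t)\le(1+a)\rho\,w(s)(t-s)^2$. If $t<\tau<s$, then
$$w(s)-w(\tau)\le w(s)\big(1-(\tau/s)^a\big)\le a\,w(s)(s-\tau)/\tau .$$
So $2I(s,t)\le a\,w(s)(t-s)^2$ for $t<s$.

**(c)** Let $\chi=\operatorname{dist}(\cdot,\partial\Omega)$, so that $|\nabla\chi|=1$ a.e. Take $g=0$ and $\langle f,v\rangle=\sigma\int\nabla\chi\cdot\nabla v$ with $\sigma\in\mathbb R$. Then $u_n=y_n\chi$ solves (2) if
$$y_{n+1}=y_n+\delta\big(\sigma/w(|y_n|)-y_n\big).$$
Any pair $(y_0,y_1)$ arises from a suitable $\sigma$.

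If $\delta>2$, take $y_1=-y_0\neq0$. If $2/\Lambda<\delta\le2$, take $y_0,y_1\ge0$ with $2I(y_0,y_1)>(2/\delta-1)w(y_0)(y_1-y_0)^2$. In both cases (5) is negative.

For the second claim, constant $w$ suffices if $\delta\ge2$. If $2m/M<\delta<2$, let $w=m$ on $[0,1]$ and $w(t)=M-(M-m)/t$ for $t\ge1$. Choose $1\le s<t$ with $w(s)+w(t)=\delta M$. Since $tw(t)-sw(s)=M(t-s)$, we may put
$$\sigma=sw(s)+w(s)(t-s)/\delta=tw(t)-w(t)(t-s)/\delta .$$
Then $s,t,s,t,\dots$ is an orbit. ∎

## 4. Convergence without energy descent

In this section $\delta_n\equiv1$. The usual proof tests the equation for $u_n$ with $u_n-u_{n-1}$. We test it with $u_{n+1}-u_n$ instead. This shows that the energy minus a suitable correction term *increases* to its limit.

### 4.1. A scalar criterion

**Lemma 5.** Assume (1). Suppose there are $C_0,\eta>0$ and a function $E$ with $0\le E(s,t)\le C_0(t-s)^2$ such that, for all $r,s,t\ge0$,
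$$\mathcal L:=E(r,s)+D(s,t)+\big(w(s)-w(r)\big)s(t-s)\ \ge\ E(s,t)+\eta(t-s)^2.\tag{6}$$
Then, with $q=C_0/(C_0+\eta)$,
$$\|\nabla(u_{n+1}-u^*)\|^2\le\frac{M^2}{m^2}\,\frac{q^n}{1-q}\,\|\nabla(u_1-u_0)\|^2 .$$

*Proof.* Put $d_n=\|t_{n+1}-t_n\|^2$. For $n\ge1$,
$$\langle f,u_{n+1}-u_n\rangle=\int w(t_{n-1})\nabla u_n\cdot\nabla(u_{n+1}-u_n)\le\int w(t_{n-1})t_n(t_{n+1}-t_n).$$
Therefore
$$J(u_{n+1})-J(u_n)\ge\int\Big[D(t_n,t_{n+1})+\big(w(t_n)-w(t_{n-1})\big)t_n(t_{n+1}-t_n)\Big].$$
Sum over $k\le n\le N$, where $k\geq1$, and apply (6) pointwise. The terms $E$ telescope before we integrate, so $E$ need not be measurable. We get
$$\eta\sum_{n=k}^Nd_n\le J(u_{N+1})-J(u_k)+C_0d_{k-1}.\tag{7}$$
Testing (2) with $u_{n+1}-g$ shows that the iterates are bounded in $H^1$. Hence $J(u_{N+1})$ is bounded and $\sum d_n<\infty$.

Next, $\langle J'(u_{n+1}),v\rangle=\int(w(t_{n+1})-w(t_n))\nabla u_{n+1}\cdot\nabla v$. By (1),
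$$|w(t)-w(s)|\,t=|tw(t)-sw(s)-w(s)(t-s)|\le M|t-s|.$$
So (4) gives
$$\|\nabla(u_{n+1}-u^*)\|^2\le(M/m)^2d_n\to0.\tag{8}$$

Let $N\to\infty$ in (7) and use $J(u^*)\le J(u_k)$. The tails $T_k=\sum_{n\ge k}d_n$ then satisfy $\eta T_k\le C_0(T_{k-1}-T_k)$, that is, $T_k\le qT_{k-1}$. Thus $d_n\le q^nT_0\le q^nd_0/(1-q)$, and (8) finishes the proof. ∎

### 4.2. Elementary inequalities

Let $w\in\mathcal W(a,R)$ with $a\le1$, and define
$$B(s,t)=\frac{(w(s)-w(t))^2\,t^2}{2w(t)} .$$
The monotonicity of $w$ and of $t^{-a}w$ gives, for all $r,t\geq0$,
$$I(r,t)\ge0,\qquad I(r,t)\ge\Phi(t)-\tfrac12w(r)t^2,\qquad\Phi(t)\ge\frac{w(t)t^2}{2+a}.\tag{9}$$
Since $x^a-1\le a(x-1)$, we also have
$$B(s,t)\le\tfrac12a^2w(t)(s-t)^2\qquad(t\le s).\tag{10}$$
Young's inequality gives, for $\kappa>0$,
$$|w(s)-w(r)|\,s\,|t-s|\le\kappa B(r,s)+\frac{1}{2\kappa}w(s)(t-s)^2.\tag{11}$$
Expanding the definitions gives
$$I(r,s)+D(s,t)+\big(w(s)-w(r)\big)s(t-s)=I(r,t)+\tfrac12w(r)(t-s)^2.\tag{12}$$

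We call $(w(s)-w(r))s(t-s)$ the *cross term*. It is nonnegative if $r\le s\le t$ or $r\ge s\ge t$.

The class $\mathcal W(a,R)$ and all constructions below are compatible with the scalings $w\mapsto c_1w(c_2\,\cdot)$. So for a given $t>0$ we may normalize to $t=w(t)=1$.

### 4.3. Proof of Theorem 2(a)

Let $\kappa=(1+a/20)^{1/2}$. We first claim that, for all $r\geq0$ and $t<s$,
$$G:=2I(r,t)+w(r)(s-t)^2\ge2\kappa^2B(s,t).\tag{13}$$
This is trivial for $t=0$, so normalize to $t=w(t)=1$. Put $\rho=w(s)\in[1,s^a]$. Then $2B=(\rho-1)^2$ and $w(r)\ge\rho/R$. By (9),
$$G\ge\lambda\Big(\frac2{2+a}-w(r)\Big)+w(r)(s-1)^2\qquad\text{for every }\lambda\in[0,1].$$

If $s\le2$, take $\lambda=(s-1)^2$. Then $G\ge\frac45(s-1)^2$, while $2B\le\frac14(s-1)^2$ by (10). This proves (13).

If $s\ge2$, take $\lambda=1$. Then
$$G\ge\frac2{2+a}+\frac\rho R\,s(s-2).$$
For $\rho\le\frac95$ this proves (13), because $G\ge\frac45$ and $2B\le\frac{16}{25}$.

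For $\rho>\frac95$, put $y=2^{-1/a}s$. The hypotheses on $a$ and $R$ give
$$\frac{s(s-2)}R\ge a\,y\big(y-\tfrac12\big),\qquad \rho\le2y^a\le2+2a(y-1).$$
Consequently
$$G-2B\ge-\frac a2+\rho\Big[\frac{s(s-2)}R-(\rho-2)\Big]\ge a\rho\Big[y^2-\frac52y+\frac{31}{18}\Big].$$
Completing the square shows that the last bracket is at least $\frac1{10}\max\{1,y\}$, which is at least $\rho/20$. Hence $G-2B\ge a\rho^2/20\ge\frac a{20}\cdot2B$. This proves (13).

Now define
$$E(s,t)=\begin{cases}I(s,t),&t\ge s,\\ \kappa B(s,t),&t<s,\end{cases}\qquad\eta=\frac m2\Big(1-\frac1\kappa\Big),\qquad C_0=\frac M2 .$$
The bounds $0\le E\le C_0(t-s)^2$ follow from (9), (10) and $I\le D$. We verify (6).

*Case $t\ge s$.* We have $\mathcal L\ge D(s,t)-\frac1{2\kappa}w(s)(t-s)^2$. For $r\le s$ this follows from the sign of the cross term, and for $r>s$ from (11). This inequality implies (6).

*Case $t<s$.* If $r\ge s$, then $\mathcal L\ge\frac12w(s)(s-t)^2\ge\kappa^2B(s,t)$ by (10). If $r<s$, then $\mathcal L=G/2\ge\kappa^2B(s,t)$ by (12) and (13). In both situations $\mathcal L\ge\kappa E(s,t)$ and $\mathcal L\ge\frac m2(s-t)^2$. Combining these with weights $1/\kappa$ and $1-1/\kappa$ gives (6).

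Finally, $1-1/\kappa\ge a/42$ and $M\le\frac32Rm$. So $\eta/C_0\ge a/(63R)$, and Lemma 5 gives the stated rate. ∎

### 4.4. Proof of Theorem 2(b)

The class grows with $R$, so we may take $R=(1-Ca)R_a$. We choose $C$ large and then $a_0\le1/(2C)$ small. Until the last line we use only $R_a/2\le R\le R_a$, so the implied constants do not depend on $C$. Since $R^{2a}\to16$ as $a\to0$, we may assume $R^{2a}\le17$.

Put $\eta=m/R$. For $t\ge s$ define
$$E(s,t)=\begin{cases}\min\{I(s,t),\,2B(s,t)\},&t\le R^2s,\\[2pt] D(s,t)-\frac2Rw(s)(t-s)^2,&t>R^2s.\end{cases}$$
For $r>s$ define $E(r,s)=\sup_{s\le z\le R^2s}\Psi(r,s,z)$, where
$$\Psi(r,s,z)=\big(w(r)-w(s)\big)s(z-s)-D(s,z)+E(s,z)+\eta(z-s)^2 .$$
In this range $E(s,z)\le I(s,z)$, so
$$\Psi(r,s,z)\le\big(w(r)-w(s)\big)s(z-s)-\tfrac14w(s)(z-s)^2.\tag{14}$$
Since $\Psi(r,s,s)=0$, inequalities (11) and (10) give
$$0\le E(r,s)\le2B(r,s)\le a^2w(s)(r-s)^2\qquad(r>s).\tag{15}$$
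Thus $E$ obeys the bounds of Lemma 5 with $C_0=M/2$. We verify (6).

*Case 1: $s\le t\le R^2s$.* If $r>s$, then (6) holds by the definition of $E(r,s)$. If $r\le s$, it follows from $\mathcal L\ge D(s,t)$.

*Case 2: $t>R^2s$.* Here $s\le(t-s)/(R^2-1)$ and $w(r)-w(s)\le(R-1)w(s)$. So the cross term is at least $-w(s)(t-s)^2/R$, and (6) follows.

*Case 3: $t<s\le R^2r$.* We claim that $\mathcal L\ge\frac1{34}w(s)(s-t)^2$.

- If $r\ge s$, use $\mathcal L\ge D(s,t)$.
- If $r<s$ and $E(r,s)=2B(r,s)$, use (11) with $\kappa=2$.
- If $r<s$ and $E(r,s)=I(r,s)$, use (12) and $w(r)\ge R^{-2a}w(s)$.

By (15), the right side of (6) is at most $(a^2+1/R)w(s)(s-t)^2$. So (6) holds for small $a$.

*Case 4: $t<s$ and $s>R^2r$.* Put $\omega=w(r)$. By (12),
$$\mathcal L=I(r,t)+\tfrac12\omega(s-t)^2+\omega\big(\tfrac12-\tfrac2R\big)(s-r)^2 .$$
Using (9), $r<s/R^2$ and $\eta\le\omega/R$, we obtain
$$\mathcal L-\eta(s-t)^2\ge\Phi(t)+\omega\big[(1-4/R)s^2-st\big].$$
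If $t=0$ we are done, because $E(s,0)=0$. Otherwise normalize to $t=w(t)=1$ and put $\rho=w(s)\le s^a$. Then $\rho/R\le\omega\le\rho$, and it remains to prove
$$E(s,1)\le\Phi(1)+\omega\big[(1-4/R)s^2-s\big].\tag{16}$$

If $\rho\le\frac32$, the left side is at most $(\rho-1)^2\le\frac14$. The right side is at least $\frac1{2+a}-\frac6R$. So (16) holds.

If $\rho>\frac32$, then $s\ge(3/2)^{1/a}$, so $4/R+1/s\le a$. It therefore suffices to show
$$E(s,1)\le\Phi(1)+(1-a)\rho s^2/R.\tag{17}$$
For $\rho\ge3$ we have $s^2\ge\rho^{2/a}\ge\rho\,9^{1/a}/3\ge2\rho R$. Then (17) follows from $E(s,1)\le\rho^2$.

Finally let $\frac32<\rho<3$. By (14), $\Psi(s,1,z)\le0$ for $z\ge9$, so only $1\le z\le9$ matters in the supremum. For these $z$,
$$E(1,z)+\eta(z-1)^2\le81(9^a-1)^2+64/R=O(a^2).$$
Also $z\le s$, so (9) gives $\Phi(z)\ge\rho s^{-a}z^{2+a}/(2+a)$. Hence, with a number $c=1-O(a^2)$,
$$\Psi(s,1,z)\le\Phi(1)+\rho\Big[z-c-\frac{z^{2+a}}{(2+a)s^a}\Big].$$
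Put $x=z/2$, $y=2^{-1-1/a}s$ and $\lambda=c^{-(2+a)/a}=1+O(a)$. The AM–GM inequality with weights $\frac12,\frac1{2+a},\frac a{2(2+a)}$ gives
$$c+\frac{z^{2+a}}{(2+a)s^a}+\frac{\lambda s^2}{R_a}=c+\frac2{2+a}x^{2+a}y^{-a}+\frac a{2+a}\lambda y^2\ge2x=z .$$
Therefore $E(s,1)\le\Phi(1)+(1+O(a))\rho s^2/R_a$. This implies (17) if $C$ is large enough. Lemma 5 completes the proof. ∎

## 5. Cycles

### 5.1. From scalar patterns to orbits

Fix a constant step $\delta$ and a period $N$. A *pattern* is a real sequence $P=(P_n)_{n\in\mathbb Z/N}$. Associate with it
$$Z_n=P_{n-1}+\frac{P_n-P_{n-1}}\delta,\qquad\sigma_n=w(|P_{n-1}|)Z_n,\qquad c_P(k)=\sum_n\sigma_nP_{n+k}.$$
Call finitely many patterns $P^j$, with weights $\lambda_j>0$, a *balanced family* if at least one $P^j$ is nonconstant and $\sum_j\lambda_jc_{P^j}(k)$ does not depend on $k$.

**Lemma 6.** If a balanced family exists, the iteration has a cycle.

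*Proof.* Choose disjoint balls $\Omega_{j,l}\subset\Omega$, for $l\in\mathbb Z/N$, of volume $\tau\lambda_j$ with $\tau>0$ small. Let $\chi_{j,l}$ be the distance to the complement of $\Omega_{j,l}$. Put
$$u_n=\sum_{j,l}P^j_{n+l}\,\chi_{j,l},\qquad X=\operatorname{span}\{u_n\}\subset H^1_0(\Omega).$$
Let $\ell_n(v)$ be the left side of (2) for the step from $u_{n-1}$ to $u_n$. Since $|\nabla\chi_{j,l}|=1$ a.e. on its ball,
$$\ell_n(u_k)=\tau\sum_j\lambda_jc_{P^j}(k-n).$$
This does not depend on $n$. So all $\ell_n$ coincide on $X$ with one functional $f$. As $X$ is finite-dimensional, $f$ is represented by an $L^2$ function. ∎

**Lemma 7.** Let $\mathcal P$ be a set of patterns containing a nonconstant pattern $P^0$. If $\mathcal P$ contains no balanced family, there is $h\in\mathbb R^{\mathbb Z/N}\setminus\{0\}$ with
$$\sum_kh_k=0,\qquad Q(P):=\sum_kh_kc_P(k)\ge0\quad(P\in\mathcal P).\tag{18}$$

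*Proof.* Consider the convex cone generated by the vectors $c_P$ in $\mathbb R^N$ modulo constants. It does not contain $-c_{P^0}$. A convex cone that is a proper subset of a finite-dimensional space lies in a closed half-space whose boundary contains $0$. ∎

### 5.2. Proof of Theorem 4

Take $\delta=1$, $N=4$ and $w(t)=t^a$ with $a=p-2\in(0,1)$. Let $\mathcal P$ consist of the patterns with no zero entry. Suppose $h\ne0$ satisfies (18). By continuity, $Q\ge0$ for all patterns. For $P=(1,x,0,z)$,
$$Q(P)=|z|^a(h_0+h_1x+h_3z)+x(h_0x+h_2z+h_3).$$
Letting $z\to\pm\infty$ gives first $h_3=0$ and then, since $a<1$, $h_2=0$. So $h_1=-h_0\ne0$ and
$$Q(P)=h_0\big(|z|^a(1-x)+x^2\big).$$
This takes both signs, a contradiction.

Hence the cone in the proof of Lemma 7 is the whole three-dimensional space. By Carathéodory's theorem, $-c_{P^0}$ is a nonnegative combination of three generators. So there is a balanced family of at most four patterns. Since $c_P$ is positively homogeneous in $P$, we may rescale the patterns to make all $\lambda_j=1$.

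Let $r_n=(P^j_{n+l})_{j,l}$, a vector with at most $16$ entries, all nonzero. Balance gives
$$\sum_i|r_{n-1,i}|^a\,r_{n,i}\,(r_k-r_{k'})_i=0\qquad\text{for all }n,k,k'.$$
Thus $r_n$ is the unique minimizer of $\sum_i|r_{n-1,i}|^ar_i^2$ on the affine hull of $r_0,\dots,r_3$. Writing this hull as $\{Ax-b\}$ with $A$ injective proves the first claim.

If $\varepsilon_+/\varepsilon_-$ is large, a common rescaling puts all $|P^j_n|$ in $[\varepsilon_-,\varepsilon_+]$. Lemma 6 then applies to (3). ∎

### 5.3. Proof of Theorem 2(c)

By scaling, assume $\varepsilon_+=H:=2^{1/a}$. Then $w=2$ on $[H,\infty)$ and $w(0)=2/R$. Let $K=\lceil a^{-2}\rceil$ and $N=K+3$. For small $a$ we have $\varepsilon_-\le1/K$. Suppose there is no cycle. By Lemmas 6 and 7, some $h\ne0$ satisfies (18) for all patterns.

*Step 1: $h$ is concentrated on $\{0,1\}$.* Fix $k\notin\{0,1\}$ and $x,y\ne0$. Take $P_0=\lambda x$, $P_k=\lambda y$, $P_{k-1}\in\{0,H\}$, and all other entries equal to $H$. Divide $Q(P)$ by $\lambda^2w(0)$ and let $\lambda\to\infty$. This gives
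$$h_0(Rx^2+\omega y^2)+(Rh_k+\omega h_{-k})xy\ge0\qquad\text{for }\omega\in\{1,R\}.$$
Hence $h_0\ge0$, $|Rh_k+h_{-k}|\le2\sqrt R\,h_0$ and $|h_k+h_{-k}|\le2h_0$. Subtracting, we find
$$|h_k|\le\frac{2h_0}{\sqrt R-1}\qquad(k\ne0,1).$$
Since $h\ne0$ and $\sum h_k=0$, we must have $h_0>0$. Normalize to $h_0=1$.

*Step 2: a violating pattern.* Let $c$ be the average of $c_P$ over the two patterns
$$P=\Big(0,\ \pm H,\ \tfrac12,\ 1,\ \tfrac{K-1}K,\ \dots,\ \tfrac1K\Big).$$
For $k\ne0$, the terms containing $\sigma_1$ or the factor $P_1$ cancel in the average. All other $\sigma_n$ and $P_n$ lie in $[0,1]$. So $0\le c(k)\le N$ for $k\neq0$.

The difference $c(0)-c(1)$ is the average of $\sum_n\sigma_n(P_n-P_{n+1})$. Since $\sigma_0=0$, $\sigma_2=1$, $\sigma_3\le1$, and $\sigma_n\le P_{n-1}^{1+a}$ for $4\le n<N$, we get
$$c(0)-c(1)\le\frac{2H^2}R-\frac12+\frac1{2+a}+\frac2K=\frac a{2(2+a)}\Big(\frac{R_a}R-1\Big)+\frac2K .$$
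Therefore
$$0\le\sum_kh_k\big(c(k)-c(1)\big)\le\frac a{2(2+a)}\Big(\frac{R_a}R-1\Big)+\frac2K+\frac{2N^2}{\sqrt R-1}.$$
For small $a$, the last two terms total at most $3a^2$. So the right side is negative if $R\ge(1+Ca)R_a$, with $C$ large and $a_0$ small. This is a contradiction. ∎

### 5.4. Proof of Theorem 3

Normalize so that $w(0)=1/R$ and $w(t)=1$ for large $t$. Finitely many patterns can be multiplied by a common large factor. We may therefore compute as if $w(t)=1$ for all $t>0$.

Let $x$ be a large absolute constant, and choose an even $N=2L$ with $x\le N\delta<x+2$. Put
$$\beta=1-\delta,\quad b=1/\beta,\quad\theta=2\pi/N,\quad\zeta=e^{i\theta},\quad S=\sum_{n=0}^{N-1}b^n .$$
We show that there is a cycle whenever $R-1\ge S$. This proves both claims, because $S\le b^N/\delta\le4^{x+2}/\delta$ for $\delta\le\frac12$.

We use patterns for which $\sigma_n=F+\operatorname{Re}(e^{i\varphi}\zeta^n)$ with $F,\varphi\in\mathbb R$. For such a pattern put
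$$\Theta=\frac2Ne^{-i\varphi}\sum_nZ_n\zeta^{-n}.$$
Since $P_n=\beta P_{n-1}+\delta Z_n$,
$$c_P(k)=F\sum_nP_n+\operatorname{Re}\Big(\zeta^k\,\frac{N\delta}{2(1-\beta\zeta^{-1})}\,\Theta\Big).$$
By Lemma 6, it suffices to find nonconstant patterns whose values $\Theta$ have $0$ in their convex hull. Each pattern below is defined from its $Z_n$ by $P_{-1}=0$ and $P_n=\delta\beta^n\sum_{j=0}^nb^jZ_j$.

*Patterns with one zero.* Given $\varphi$, let $Z_0=R\sigma_0$ and $Z_n=\sigma_n$ for $0<n<N$. Choose $F$ so that $\sum_{n<N}b^nZ_n=0$, that is, $P_{N-1}=0$. Summing the geometric series gives
$$(R-1+S)\,\sigma_0=S\operatorname{Re}(e^{i\varphi}\gamma),\qquad\gamma=\frac{\zeta-1}{\zeta-\beta}.$$

The relation $\sigma_n=w(|P_{n-1}|)Z_n$ holds provided $P_0,\dots,P_{N-2}\ne0$. Suppose that $P_n=0$ for one of these indices. Let $z'$ and $z''$ be the means of $\zeta^j$ over $0\le j\le n$ and over $n<j<N$, with the weights $R,b,b^2,\dots$. Then $\operatorname{Re}(e^{i\varphi}z')=\operatorname{Re}(e^{i\varphi}z'')=-F$. Disjoint arcs of a circle have disjoint convex hulls, so $z'\ne z''$. Thus only finitely many $\varphi$ modulo $2\pi$ are excluded. For all other $\varphi$ we obtain a nonconstant pattern with
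$$\Theta_\varphi=1+A\big(\gamma+\bar\gamma e^{-2i\varphi}\big),\qquad A=\frac{(R-1)S}{N(R-1+S)}\ge\frac S{2N}.$$

*A pattern with two zeros.* Take $F=0$. Let $Z_n=R\sigma_n$ for $n\in\{0,L\}$ and $Z_n=\sigma_n$ otherwise. Put
$$U=\frac{b^L+1}{b\zeta-1},\qquad V=R-1-U,\qquad e^{i\varphi}=\frac{i\bar V}{|V|}.$$
Then $\sum_{n<L}b^nZ_n=\operatorname{Re}(e^{i\varphi}V)=0$. So $P_{L-1}=0$ and $P_{n+L}=-P_n$.

No $P_n$ with $0\le n\le L-2$ vanishes. Otherwise $\operatorname{Re}(e^{i\varphi}\,\cdot)$ would annihilate the weighted means of $\zeta^j$ over $0\le j\le n$ and over $n<j<L$. This is impossible, since these means are nonzero and have different arguments in $[0,\pi)$.

We thus obtain a nonconstant pattern with
$$\Theta_*=1+\frac4N(R-1)e^{-i\varphi}\cos\varphi=1-iY\,\frac{R-1}{\bar V},\qquad Y=\frac{4\operatorname{Im}V}N=\frac{4\beta(b^L+1)\sin\theta}{N|\zeta-\beta|^2}.$$

*Conclusion.* The following estimates hold as $x\to\infty$, uniformly in $\delta\in(0,1)$ and $R\ge S+1$. We have $\theta/\delta=(2\pi/x)(1+o(1))$, and hence
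$$\zeta-\beta=\delta(1+o(1)),\qquad\gamma=\frac{2\pi i}x(1+o(1)).$$
Since $b\ge e^\delta$, we have $S\ge Lb^L\ge Le^{x/2}$ and $\beta b^L\ge e^{x/2-1}$. It follows that $A|\gamma|\to\infty$ and $Y\to\infty$. Moreover,
$$\frac{|U|}{R-1}\le\frac{b^L+1}{(b-1)S}=\frac1{b^L-1}\to0,$$
so $\Theta_*=1-iY(1+o(1))$.

Suppose $0$ is not in the convex hull of $\Theta_*$ and the $\Theta_\varphi$. Then some $\nu\in\mathbb C$ with $|\nu|=1$ satisfies $\operatorname{Re}(\bar\nu\Theta)\ge0$ for all of them. Taking the infimum over $\varphi$ gives $|\gamma|-\operatorname{Re}(\bar\nu\gamma)\le1/A$, so $\nu=i+o(1)$. But then
$$\operatorname{Re}(\bar\nu\Theta_*)\le1-Y(1+o(1))<0$$
for large $x$. This contradiction completes the proof. ∎

## References

1. P. Heid, T. P. Wihler, *A modified Kačanov iteration scheme with application to quasilinear diffusion models*, ESAIM Math. Model. Numer. Anal. 56 (2022), 433–450; arXiv:2101.10137.
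2. P. Heid, *A damped Kačanov scheme for the numerical solution of a relaxed $p(x)$-Poisson equation*, arXiv:2304.01566.
3. P. Heid, T. P. Wihler, *Adaptive iterative linearization Galerkin methods for nonlinear problems*, arXiv:1808.04990.
4. E. Zeidler, *Nonlinear Functional Analysis and its Applications II/B*, Springer, 1990.
5. W. Han, S. Jensen, I. Shimansky, *The Kačanov method for some nonlinear problems*, Appl. Numer. Math. 24 (1997), 57–79.
6. L. Diening, M. Fornasier, R. Tomasi, M. Wank, *A relaxed Kačanov iteration for the $p$-Poisson problem*, Numer. Math. 145 (2020), 1–34.
7. P. Heid, E. Süli, *On the convergence rate of the Kačanov scheme for shear-thinning fluids*, arXiv:2101.01398.
8. A. Kh. Balci, L. Diening, J. Storn, *Relaxed Kačanov scheme for the $p$-Laplacian with large $p$*, arXiv:2210.06402.
9. L. Diening, J. Storn, *Guaranteed upper bounds for iteration errors and modified Kačanov schemes via discrete duality*, arXiv:2501.16850.
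10. J. Storn, *The dual IRLS scheme for (hyper-)graph $p$-Laplacians and $\ell^p$ regression with large exponents*, arXiv:2603.26061.
11. E. Carelli, J. Haehnle, A. Prohl, *Convergence analysis for incompressible generalized Newtonian fluid flows with nonstandard anisotropic growth conditions*, SIAM J. Numer. Anal. 48 (2010), 164–190.
12. D. Adil, R. Kyng, R. Peng, S. Sachdeva, *Fast algorithms for $\ell_p$-regression*, arXiv:2211.03963.
13. M. R. Osborne, *Finite Algorithms in Optimization and Data Analysis*, Wiley, 1985.
14. L. Lessard, B. Recht, A. Packard, *Analysis and design of optimization algorithms via integral quadratic constraints*, SIAM J. Optim. 26 (2016), 57–95.
15. B. Goujaud, A. Taylor, A. Dieuleveut, *Provable non-accelerations of the heavy-ball method*, arXiv:2307.11291.
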